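\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[title]{appendix}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}

\title{Global well-posedness and isolated blow-ups for the time-dilated solution of the NNLIF neuron model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dou and Zhou continued the nonlinear noisy leaky integrate-and-fire (NNLIF) model beyond the blow-up of its firing rate by dilating time. They proved that this generalized solution is global when the connectivity satisfies $b<V_F-V_R$, under restrictions on the drift and on the initial density, and they conjectured that the restrictions on the drift are unnecessary. We prove the conjecture and remove the assumptions on the data as well: for $b<V_F-V_R$, every initial probability measure has a unique global generalized solution, which depends continuously on it. We also show that this solution is piecewise classical. After any positive time, the number of blow-ups per unit time is bounded independently of the datum. For $b>V_F-V_R$ we prove that the lifespan is finite exactly when an eternal blow-up occurs, and we show that this equivalence can fail at $b=V_F-V_R$.
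\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 35Q84; 35Q92; 35B44; 35R06; 92B20

\section{Introduction}

In mean-field models of spiking neurons, synchronization appears as a blow-up of the firing rate. A notion of solution that survives such an event raises two questions: whether it exists for all time, and how often it is singular. This paper answers the first question for the time-dilated solution of Dou and Zhou \cite{DZ} throughout the subcritical range, and gives a uniform bound for the second.

\paragraph{1.1 Model description}
The NNLIF model \cite{BH,CCP} describes the density $p(v,t)$ of neurons with voltage $v<V_F$:
\begin{equation}\label{nnlif}
\begin{gathered}
\p_tp+\p_v[(-v+b_0+bN(t))p]=(a_0+a_1N(t))\p_{vv}p+N(t)\delta_{v=V_R},\\
p(V_F,t)=0,\qquad N(t)=-(a_0+a_1N(t))\p_vp(V_F,t).
\end{gathered}
\end{equation}
A neuron fires at $V_F$ and restarts at $V_R<V_F$, and $N$ is the firing rate. The constants $b_0\in\R$ and $a_0>0$ describe the leak and the external input. The spikes of the network contribute a drift with connectivity $b\in\R$ and a noise of strength $a_1$. We take $a_1>0$, so that $N$ becomes infinite when $-a_1\p_vp(V_F,t)$ reaches $1$.

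\paragraph{1.2 Literature Review}
Blow-up was discovered in \cite{CCP} and studied further in \cite{CPSS,RS}. The classical theory is developed in \cite{CGGS}. For $a_1=0$ and $0<b<V_F-V_R$, global solutions with blow-ups were constructed by probabilistic methods in \cite{DIRT} and by time dilation in \cite{DPSZ}.

For $a_1>0$, Dou and Zhou \cite{DZ} introduced the timescale $d\tau=(N+c)dt$, in which the equation has a global classical solution. Their main result, \cite[Theorem 2.2]{DZ}, concerns the lifespan $T^*$ in the original time. It applies to piecewise $C^1$ initial densities $p_I$ that vanish at $V_F$ and decay at infinity (\cite[Assumption 1]{DZ}), and gives $T^*=+\infty$ in two cases:
\begin{itemize}
\item $0<b<V_F-V_R$, provided $b_0-\frac{a_0}{a_1}b\le V_F$ and $p_I(v)e^{-bv/a_1}$ is bounded;
\item $b\le0$, provided $b_0\le V_F$.
\end{itemize}
For $b\ge V_F-V_R$ it exhibits one datum with $T^*=0$. They conjecture that the conditions on $b_0$ can be dropped, and in \cite[Section 6.2]{DZ} they ask how the blow-up times are distributed. We know of no later progress on either question.

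The second question has been studied for related models. For the supercooled Stefan problem, which has no reset, Mu\~noz \cite{Mu} proved the conjecture of \cite{DNS} that jumps do not accumulate at positive times. For a Poissonian network with a refractory period, Sadun and Taillefumier \cite{ST} constructed solutions with infinitely many isolated blow-ups under strong coupling, building on \cite{TW}. The numerical framework of \cite{DTXZ}, for $a_1=0$, treats the blow-up times as a discrete sequence.

\paragraph{1.3 Results and contributions}
We prove that $b<V_F-V_R$ alone implies global well-posedness, for every drift and every initial probability measure (Theorem \ref{thm:t}). This includes a fully synchronized initial population. For every $b$, the blow-up times are isolated (Theorem \ref{thm:iso}), and for $b<V_F-V_R$ we bound their number uniformly. For $b\ge V_F-V_R$ we describe how a solution can cease to exist (Theorem \ref{thm:super}).

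Section \ref{sec:2} states the results. Section \ref{sec:3} treats measure data in the dilated timescale. Section \ref{sec:4} proves global well-posedness and counts the blow-ups. Section \ref{sec:5} treats the strongly excitatory case, and Section \ref{sec:6} lists what remains open.

\section{The generalized solution and main results}\label{sec:2}

\subsection{Notion of the generalized solution}
Set
\[
x=V_F-v,\qquad L=V_F-V_R,\qquad \ell=V_F-b_0,\qquad a=a_1,\qquad \kappa=a_1/a_0 .
\]
The generalized solution does not depend on $c$ \cite[Proposition 2.1]{DZ}, and we take $c=1/\kappa$. The equation in the dilated timescale, for a density $q(x,\tau)$ on $x>0$, is then
\begin{equation}\label{eq}
\begin{gathered}
\p_\tau q+\p_x(Bq)=a\p_{xx}q+M(\tau)\delta_{x=L},\qquad q(0,\tau)=0,\qquad M(\tau)=a\p_xq(0,\tau),\\
B(x,\tau)=-b+\theta(\tau)\beta(x),\qquad \theta=(1-M)_+,\qquad \beta(x)=b+\kappa(\ell-x).
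\end{gathered}
\end{equation}
The quantity $\tilde N$ of \cite{DZ} equals $\kappa\theta$. Let $\mathcal P$ be the set of probability measures on $(0,\infty)$, with the narrow topology.

\begin{definition}[Solution in the dilated timescale]\label{def:tau}
A solution with datum $\rho\in\mathcal P$ is a continuous function $q\ge0$ on $[0,\infty)\times(0,\infty)$ with the following properties. Each $q(\cdot,\tau)$ has mass one, $\p_xq$ is continuous on $[0,L/2]\times(0,\infty)$, \eqref{eq} holds with the PDE understood in distributions, and $q(\cdot,\tau)\to\rho$ narrowly as $\tau\downarrow0$.
\end{definition}

We take one existence result from \cite[Theorem 2.1]{DZ}: for any parameters, a density satisfying \cite[Assumption 1]{DZ}, in particular one in $C_c^\infty(0,\infty)$, has a global classical solution of \eqref{eq}. By conservation of mass and the boundary estimate recalled in the proof of Lemma \ref{lem:reg}, it satisfies Definition \ref{def:tau}.

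\begin{theorem}[Well-posedness in the dilated timescale $\tau$]\label{thm:tau}
For every $b\in\R$ and $\rho\in\mathcal P$, \eqref{eq} has exactly one solution. If $\rho_n\to\rho$ in $\mathcal P$, then $q_n\to q$ and $M_n\to M$ locally uniformly for $\tau>0$.
\end{theorem}

The return to the original time is made as in \cite{DZ}.

\begin{definition}[Generalized solution in timescale $t$]
Let $t(\tau)=\kappa\int_0^\tau\theta$ and $T^*=t(+\infty)$. For $0<t<T^*$ let $\tau(t)$ be the largest $\tau$ with $t(\tau)=t$. The generalized solution is
\[
p(v,t)=q(V_F-v,\tau(t)),\qquad N(t)=\frac{M(\tau(t))}{\kappa\,\theta(\tau(t))}\in[0,+\infty].
\]
A \emph{blow-up time} is a $t\in(0,T^*)$ with $N(t)=+\infty$. An \emph{eternal blow-up} occurs if $M(\tau)\ge1$ for all large $\tau$.
\end{definition}

\subsection{Global well-posedness versus non-existence}
\subsubsection{Main results}
We write $b_+=\max(b,0)$.

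\begin{theorem}[Global well-posedness in the original timescale $t$]\label{thm:t}
Let $b<V_F-V_R$, and let $b_0\in\R$, $a_0,a_1>0$ and $\rho\in\mathcal P$ be arbitrary.
\begin{enumerate}
\item The generalized solution is unique and $T^*=+\infty$. More precisely, for $0\le\tau_1<\tau_2$,
\begin{equation}\label{linear}
\tau_2-\tau_1\le\frac{4a+2L^2}{(L-b_+)^2}\Big[1+\Big(1+\frac{|\ell|}{L}+\frac1\kappa\Big)\big(t(\tau_2)-t(\tau_1)\big)\Big].
\end{equation}
\item If $\rho_n\to\rho$ in $\mathcal P$, then $p_n(\cdot,t)\to p(\cdot,t)$ in $L^1$ at every $t>0$ that is not a blow-up time of $p$.
\item For each $t_0>0$ there is $n_0$, depending only on $t_0$ and the parameters, such that every interval $[t,t+1]$ with $t\ge t_0$ contains at most $n_0$ blow-up times.
\end{enumerate}
\end{theorem}

The range of $b$ is optimal. For $b\ge L$, the steady state in \cite[Proposition 4.1]{DZ} has $M\equiv b/L$, hence $T^*=0$. To describe this range, put
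\[
m_0=\int x\,\rho(dx)\in(0,+\infty],\qquad m_\infty=\frac L2+\frac aL .
\]

\begin{theorem}[The strongly excitatory case]\label{thm:super}\leavevmode
\begin{enumerate}
\item Let $b>V_F-V_R$. Then $T^*<+\infty$ if and only if an eternal blow-up occurs. In that case $M(\tau)\to b/L$, and $[t_0,T^*)$ contains finitely many blow-up times for each $t_0>0$. The data with $T^*<+\infty$ form a non-empty open subset of $\mathcal P$.
\item Let $b=V_F-V_R$. If $T^*<+\infty$, then
\begin{equation}\label{crit}
m_0-\ell\le(m_\infty-\ell)e^{T^*}.
\end{equation}
Thus $T^*=+\infty$ if $m_0=+\infty$, and also if $\ell\ge m_\infty$ and $m_0>m_\infty$. In particular, the data with $T^*=+\infty$ are dense in $\mathcal P$.
\item For $b=V_F-V_R$ there are parameters and data with $T^*<+\infty$ and no eternal blow-up.
\end{enumerate}
\end{theorem}

\subsubsection{Proof strategy}
The lifespan is bounded from below by testing \eqref{eq} against $e^{-\mu x}$. Exponential moments were used in \cite{CCP,RS} to force blow-up. Here a small $\mu$ limits how long blow-ups can last.

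Uniqueness for measures comes from a weighted Hellinger distance between two solutions. This is a variant of the relative entropy method of \cite{CCP}, and its dissipation at the threshold absorbs the nonlinearity.

To count blow-ups we write a Volterra equation for $M$. Its kernel is built from first-passage densities, as in the renewal equations of \cite{TW,ST}. We cannot treat $M$ as an analytic function, because $\theta=(1-M)_+$. The kernel, however, is analytic in the time lag. Hermite's contour formula for divided differences turns this into a Jensen-type inequality for the zeros of $M-1$.

\subsection{Characterization of the blow-up times}

\begin{theorem}[Blow-ups are isolated]\label{thm:iso}
For every $b\in\R$ and $\rho\in\mathcal P$, each compact subset of $(0,T^*)$ contains finitely many blow-up times. Away from these times $(p,N)$ is a classical solution of \eqref{nnlif}.
\end{theorem}

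Blow-up times can accumulate at $t=0$ (Remark \ref{rmk:zero}), so the restriction to positive times is necessary.

\section{Well-posedness in the dilated timescale $\tau$}\label{sec:3}

Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on the parameters and on their subscripts. They do not depend on $\rho$.

\subsection{A priori estimates}
Let $q$ be a solution. By interior regularity it is $C^{2,1}$ for $x\ne0,L$. Integration by parts gives, for $0<\tau_1<\tau_2$,
\begin{equation}\label{weak}
\Big[\int\phi q\,dx\Big]_{\tau_1}^{\tau_2}=\int_{\tau_1}^{\tau_2}\Big(\int(\phi_\tau+a\phi_{xx}+B\phi_x)q\,dx+M\,\big(\phi(L,\tau)-\phi(0,\tau)\big)\Big)d\tau .
\end{equation}
This holds for every $\phi\in C^{2,1}$ with $\phi$, $\phi_\tau$, $(1+x)\phi_x$ and $\phi_{xx}$ bounded, since a cutoff at infinity can be removed by dominated convergence.

\begin{lemma}\label{lem:exp}
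For $\mu>0$ and $0\le\tau_1<\tau_2$,
\begin{equation}\label{exp}
(1-e^{-\mu L})\int_{\tau_1}^{\tau_2}M\le1+(a\mu^2+b_+\mu)(\tau_2-\tau_1)+(1+\mu|\ell|)\big(t(\tau_2)-t(\tau_1)\big).
\end{equation}
\end{lemma}
\begin{proof}
For $\phi=e^{-\mu x}$ we have $0\le\phi\le1$ and $\mu x\phi\le1$. Hence
\[
a\phi_{xx}+B\phi_x=\big[a\mu^2+b\mu(1-\theta)+\kappa\theta\mu(x-\ell)\big]\phi\le a\mu^2+b_+\mu+\kappa\theta(1+\mu|\ell|).
\]
Insert this in \eqref{weak}. The case $\tau_1=0$ follows by monotone convergence.
\end{proof}

In particular $\int_s^{s+1}M\le C$ for all $s\ge0$, and \eqref{weak} extends to $\tau_1=0$ with $q(\cdot,0)=\rho$.

For $s<\tau$, let $\Gamma(\cdot,\tau;y,s)$ be the Gaussian density with mean and variance
\[
X(y,s)=ye^{t(s)-t(\tau)}+\int_s^\tau e^{t(\omega)-t(\tau)}B(0,\omega)\,d\omega,\qquad \sigma^2(s)=2a\int_s^\tau e^{2(t(\omega)-t(\tau))}d\omega .
\]
As a function of $(y,s)$ it solves $\phi_s+a\phi_{yy}+B\phi_y=0$. Extend $q$ by zero to $x<0$ and use $\Gamma$ in \eqref{weak}. For $x\in\R$ and $0\le\tau_1<\tau$ we obtain the heat-potential formula of \cite{CGGS,DZ} in our variables:
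\begin{equation}\label{rep}
q(x,\tau)=\int\Gamma(x,\tau;y,\tau_1)\,q(dy,\tau_1)+\int_{\tau_1}^\tau M(s)\big[\Gamma(x,\tau;L,s)-\Gamma(x,\tau;0,s)\big]ds .
\end{equation}
We write $G(x,z)=(4\pi az)^{-1/2}e^{-x^2/(4az)}$.

\begin{lemma}\label{lem:reg}
Let $\eta>0$.
\begin{enumerate}
\item The norm of $\p_xq$ in $C^{1/2,1/4}([0,L/2]\times[\eta,\infty))$ is at most $C_\eta$. In particular, so is the norm of $M$ in $C^{1/4}[\eta,\infty)$.
\item For $\tau\ge\eta$, on the whole line, $\p_{xx}q=\frac Ma(\delta_0-\delta_L)+f$ with $\|f(\cdot,\tau)\|_{L^1}\le C_\eta$. Consequently $q+|\p_xq|\le C_\eta$.
\item For $x,\tau>0$ we have $q(x,\tau)>0$ and $M(\tau)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On $0<x<L$, $q$ solves an equation with constant diffusion and with lower-order coefficients bounded by $C$, and it vanishes at $x=0$. For such solutions, the $C^{1/2,1/4}$ norm of the gradient on a smaller cylinder, up to $x=0$, is bounded by the $L^1$ norm on a larger one. This follows from the local maximum principle, the local $W^{2,1}_6$ estimate and the Sobolev embedding \cite[Chapters VI--VII]{Li}. Since $q$ has mass one, (1) follows.

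(2) Use \eqref{rep} with $\tau_1=\tau-d$ and $d=\min(\eta,1)/2$. The second derivative of the first term has $L^1$ norm at most $C/d$. Let $y\in\{0,L\}$ and $z=\tau-s\le d$. Then $X=y+O(z)$, $\sigma^2=2az+O(z^2)$ and $\sigma^2\ge cz$. The $j$-th derivative of a Gaussian has $L^1$ norm $C_j\sigma^{-j}$, and its derivative in $\sigma^2$ is half its second derivative. Therefore
\[
\big\|\p_{xx}\big(\Gamma(\cdot,\tau;y,s)-G(\cdot-y,z)\big)\big\|_{L^1}\le C(z\cdot z^{-3/2}+z^2\cdot z^{-2})\le Cz^{-1/2},
\]
which is integrable in $z$. It remains to consider
\[
\int_0^dM(\tau-z)G_{xx}(\cdot-y,z)\,dz=\int_0^d\big(M(\tau-z)-M(\tau)\big)G_{xx}(\cdot-y,z)\,dz+\frac{M(\tau)}a\big(G(\cdot-y,d)-\delta_y\big).
\]
By (1), the integral on the right has $L^1$ norm at most $C_\eta\int_0^dz^{-3/4}dz$. This proves the formula for $\p_{xx}q$. It bounds $\p_xq$, and hence $q$, which has mass one.

(3) The function $q$ is a non-negative weak supersolution of the equation without source, and has mass one at all times. Apply the strong maximum principle and Hopf's lemma.
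\end{proof}

\subsection{Existence}
Let $\rho_n\to\rho$ in $\mathcal P$, and suppose that each $\rho_n$ has a solution $q_n$. We show that a subsequence converges to a solution with datum $\rho$. Taking $\rho_n\in C_c^\infty(0,\infty)$ then gives existence. Once uniqueness is known, the same argument gives the continuity statement in Theorem \ref{thm:tau}.

By Lemma \ref{lem:reg}, on $\tau\ge\eta$ the $q_n$ are uniformly Lipschitz in $x$, and $\p_\tau q_n(\cdot,\tau)$ is locally bounded as a measure. So the $q_n$ are locally equicontinuous. Along a subsequence, $q_n\to q$ locally uniformly for $\tau>0$, and $\p_xq_n\to\p_xq$ locally uniformly on $[0,L/2]\times(0,\infty)$. Thus $M_n\to M$ and $q$ solves \eqref{eq}.

Let $\zeta$ be smooth and non-decreasing, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Since $B\le C$, testing with $\zeta(x/R)$ for $R>\max(L,1)$ gives
\[
\int_{2R}^\infty q_n(x,\tau)\,dx\le\rho_n([R,\infty))+C\tau/R .
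\]
Hence $q$ has mass one. Testing with $1-\zeta(x/\delta)$ for $2\delta<L$ gives
\[
\int_0^\tau M_n\le\rho_n((0,2\delta])+C_\delta\tau .
\]
Hence $\limsup_n\int_0^\tau M_n\to0$ as $\tau\downarrow0$. By \eqref{weak}, $\int\phi q(\cdot,\tau)\to\int\phi\,d\rho$ for all $\phi\in C_c^\infty(0,\infty)$. All these measures have mass one, so the convergence is narrow.

\subsection{Uniqueness}
Let $q_1,q_2$ be solutions with the same datum $\rho$. For $0<\delta\le\min(L,1)$ put
\[
g=\sqrt{q_1q_2},\quad H=q_1+q_2-2g,\quad \bar B=\frac{B_1+B_2}2,\quad D=\frac{B_1-B_2}2,\quad \chi(x)=\Big(1+\frac x\delta\Big)^{-2}.
\]
For $x\ne0,L$, average the equations for $\log q_1$ and $\log q_2$. With $W=\frac12\p_x\log(q_1/q_2)$ this gives
\begin{equation}\label{geo}
\p_\tau g+\p_x(\bar Bg)-a\p_{xx}g=(aW^2-DW)g\ge-\frac{D^2}{4a}g .
\end{equation}
By Lemma \ref{lem:reg}, $\p_xg$ is bounded near $x=0$ and $x=L$, locally uniformly in $\tau>0$. Moreover $a\p_xg(0^+)=\sqrt{M_1M_2}$, and
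\[
a\p_xg(L^-)-a\p_xg(L^+)=\frac g2\Big(\frac{M_1}{q_1}+\frac{M_2}{q_2}\Big)\Big|_{x=L}\ge\sqrt{M_1M_2}.
\]
Integrate \eqref{geo} against $\chi$ on $(0,L)$ and $(L,\infty)$, using a cutoff at infinity, and combine the result with \eqref{weak} for $q_1$ and $q_2$. Write $\mathcal H=\int\chi H\,dx$ and $\Delta=(\sqrt{M_1}-\sqrt{M_2})^2$. In distributions on $\tau>0$,
\[
\mathcal H'\le\int(a\chi''+\bar B\chi')H+\int D\chi'(q_1-q_2)+\frac1{2a}\int\chi D^2g-\big(\chi(0)-\chi(L)\big)\Delta .
\]
We have $|a\chi''+\bar B\chi'|\le C_\delta\chi$ and $\chi(0)-\chi(L)\ge3/4$. Since $|q_1-q_2|=\sqrt H(\sqrt{q_1}+\sqrt{q_2})$,
\[
|D\chi'(q_1-q_2)|\le2\delta^{-2}\chi H+\chi D^2(q_1+q_2).
\]
Finally $|\theta_1-\theta_2|\le2\sqrt\Delta$, so $D^2\le\beta^2\Delta$. Therefore
\begin{equation}\label{hell}
\mathcal H'\le C_\delta\mathcal H-\Big[\frac34-\Big(1+\frac1{4a}\Big)\int\chi\beta^2(q_1+q_2)\,dx\Big]\Delta .
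\end{equation}

Fix $\bar\tau>0$. We have $\chi\beta^2\le C(\chi+\delta^2)$. The functions $\tau\mapsto\int\chi q_i$ are continuous on $[0,\bar\tau]$ and decrease to zero as $\delta\downarrow0$. By Dini's theorem, the bracket in \eqref{hell} is non-negative on $(0,\bar\tau]$ for small $\delta$. Thus $\mathcal H'\le C_\delta\mathcal H$ there.

By \eqref{rep},
\[
\mathcal H(\tau)\le\|q_1(\cdot,\tau)-q_2(\cdot,\tau)\|_{L^1}\le\int\|(\Gamma_1-\Gamma_2)(\cdot,\tau;y,0)\|_{L^1}\,\rho(dy)+2\int_0^\tau(M_1+M_2).
\]
For fixed $y$, the two Gaussians have means $y+O(\tau)$ and variances $2a\tau(1+O(\tau))$. So their $L^1$ distance, which is at most $2$, tends to zero with $\tau$. Hence $\mathcal H(0^+)=0$, and Gronwall's inequality gives $q_1=q_2$. This proves Theorem \ref{thm:tau}.

\section{Global well-posedness in $t$ and the number of blow-ups}\label{sec:4}

\subsection{Lifespan. Proof of Theorem \ref{thm:t}-(1) and (2)}
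Since $M\ge1-\theta$,
\[
\int_{\tau_1}^{\tau_2}M\ge\tau_2-\tau_1-\frac{t(\tau_2)-t(\tau_1)}\kappa .
\]
Use this in \eqref{exp} with $\mu=(L-b_+)/(2a+L^2)\le1/L$. For this choice,
\[
1-e^{-\mu L}-a\mu^2-b_+\mu\ge(L-b_+)\mu-\Big(a+\frac{L^2}2\Big)\mu^2=\frac{(L-b_+)^2}{4a+2L^2}.
\]
This proves \eqref{linear}, and $\tau_2\to\infty$ gives $T^*=+\infty$. Uniqueness follows from Theorem \ref{thm:tau}.

If $\rho_n\to\rho$, then $t_n(\cdot)\to t(\cdot)$ locally uniformly by dominated convergence. If $t$ is not a blow-up time, then $t(\cdot)$ is strictly increasing near $\tau(t)$, so $\tau_n(t)\to\tau(t)$. Theorem \ref{thm:tau} and Scheff\'e's lemma give (2). \qed

\subsection{A Volterra equation for the boundary flux}
Setting $\theta=0$ in \eqref{eq} gives the limit equation of \cite{DZ}. Its flux kernel is built from the first-passage density $k$:
\[
k(y,z)=\frac yzG(y-bz,z),\qquad K(x,z)=\sum_{j\ge0}k(x+jL,z)\quad(x\ge0).
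\]
The function $K$ is holomorphic in $\operatorname{Re}z>0$. On compact subsets of this half-plane, $K$ and its derivatives have Gaussian decay in $x$. Define
\[
\Phi(z,s)=\int_0^\infty K_x(x,z)\beta(x)q(x,s)\,dx,\qquad \mathbb D_R=\{z\ne0:|z-R|\le R\}.
\]

\begin{lemma}\label{lem:volt}
For $0\le\tau_1<\tau$,
\begin{equation}\label{volt}
M(\tau)=\int K(x,\tau-\tau_1)\,q(dx,\tau_1)+\int_{\tau_1}^\tau\theta(s)\Phi(\tau-s,s)\,ds .
\end{equation}
The function $\Phi(\cdot,s)$ is holomorphic in $\operatorname{Re}z>0$, and
\begin{equation}\label{Phi}
|\Phi(z,s)|\le C_{\eta,R}|z|^{-1/2}\qquad(s\ge\eta>0,\ z\in\mathbb D_R).
\end{equation}
\end{lemma}
\begin{proof}
Holomorphy follows from that of $K$. Let $Q=\beta q(\cdot,s)$, extended by zero. Note that $k=-2aEG_y$ with $E(y,z)=e^{by/(2a)-b^2z/(4a)}$. Two integrations by parts give
\[
\Phi(z,s)=-2a\sum_{j\ge0}\int_{[0,\infty)}(GE)(x+jL,z)\Big(Q''+\frac b{2a}Q'\Big)(dx).
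\]
On $\mathbb D_R$ we have $\operatorname{Re}(1/z)\ge1/(2R)$, so
\[
|(GE)(y,z)|\le C|z|^{-1/2}e^{-y^2/(8aR)+by/(2a)}.
\]
By Lemma \ref{lem:reg}, the measure $Q''+\frac b{2a}Q'$ has total variation at most $C_\eta(1+n)$ on $[n,n+1]$. This proves \eqref{Phi}.

We have $K_z=aK_{xx}-bK_x$ and $K(L,z)-K(0,z)=-k(0,z)=0$. So \eqref{weak} with $\phi=K(x,\tau-s)$ gives
\[
\frac d{ds}\int K(x,\tau-s)q(x,s)\,dx=\theta(s)\Phi(\tau-s,s).
\]
As $z\downarrow0$ we have $\int_0^\eps xk(x,z)\,dx\to a$, and $K-k\mathbf 1_{x\le\eps}\to0$ uniformly, for every $\eps>0$. Also $q(x,s)/x\to M(\tau)/a$ as $(x,s)\to(0,\tau)$. Hence $\int K(x,\tau-s)q(x,s)\,dx\to M(\tau)$ as $s\uparrow\tau$, which proves \eqref{volt}.
\end{proof}

The following estimates are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:K}
Let $x\ge0$ and $z\ge1$. If $b\le0$, then $K(x,z)\le Cz^{-1/2}$. If $b>0$, then
\begin{align}
K\le b/L+Ce^{-cz},\quad|K_x|\le C&\qquad\text{for all }x,\label{K1}\\
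|K-b/L|+|K_x|\le Ce^{-cz}&\qquad\text{for }x\le bz/2,\label{K2}\\
K\le Ce^{-cz}&\qquad\text{for }x\ge2bz,\label{K3}
\end{align}
and, for $x>0$,
\begin{equation}\label{K4}
\int_0^\infty\Big((b/L-K(x,z))_++x|K_x(x,z)|\Big)dz\le C(1+x^2).
\end{equation}
The constants depend only on $a$, $b$ and $L$.
\end{lemma}

\subsection{A Jensen-type inequality}
The next proposition says that $M-1$ can have many zeros in a short interval only if it is exponentially small there.

\begin{proposition}\label{prop:jensen}
Let $b\in\R$ and $0<\eta\le1$. There is $\eps\in(0,\eta/20]$, depending only on $\eta$ and the parameters, with the following property. If $\tau_0\ge2\eta$ and $M-1$ has $n\ge1$ distinct zeros in $J=[\tau_0-\eps,\tau_0+\eps]$, then
\[
\int_J|M-1|\,d\tau\le C_\eta2^{-n}.
\]
\end{proposition}
\begin{proof}
The constants in this proof do not depend on $n$ or $\eps$. Let $\xi_1,\dots,\xi_n$ be the zeros, and put
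\[
w=M-1,\qquad P(z)=\prod_{j=1}^n(z-\xi_j),\qquad \tau_1=\tau_0-\eta,\qquad I=[\tau_0-5\eps,\tau_0+\eps].
\]
By \eqref{volt}, for $\omega\in I$,
\begin{equation}\label{split}
w(\omega)=h(\omega)+\int_{\tau_1}^{\tau_0+\eps}\theta(s)f_s(\omega)\,ds .
\end{equation}
Here $f_s(\omega)=\Phi(\omega-s,s)$ for $\omega>s$ and $f_s(\omega)=0$ otherwise. The function $h(z)=\int K(x,z-\tau_1)q(x,\tau_1)\,dx-1$ is holomorphic and bounded by $C_\eta$ on $|z-\tau_0|\le\eta/2$.

Fix $\tau\in I$ with $P(\tau)\ne0$, and let $\Pi(z)=(z-\tau)P(z)$. Consider the divided difference
\[
\Lambda f=\sum_{\Pi(\xi)=0}\frac{f(\xi)}{\Pi'(\xi)} .
\]
Since $w(\xi_j)=0$, we have $\Lambda w=w(\tau)/P(\tau)$. We apply $\Lambda$ to \eqref{split}. It commutes with the integral because it is a finite sum.

\emph{The analytic term.} On the circle $|z-\tau_0|=\eta/2$ we have $|P(z)|\ge(4\eps)^n$ and $|z-\tau|\ge\eta/4$. The residue theorem gives $|\Lambda h|\le C_\eta(4\eps)^{-n}$.

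\emph{The memory term.} Let $s\in[\tau_1,\tau_0+\eps]$ with $\Pi(s)\ne0$. Every root $\xi$ of $\Pi$ is real and satisfies $\xi-s\le2$. So the circle $s+\p\mathbb D_4$ encloses exactly the roots to the right of $s$, which are the ones that contribute to $\Lambda f_s$. Hence
\[
\Lambda f_s=\frac1{2\pi i}\oint_{\p\mathbb D_4}\frac{\Phi(z,s)}{\Pi(s+z)}\,dz .
\]
The contour may pass through $z=0$ because of \eqref{Phi}. On it $|z|^2=8\operatorname{Re}z$, so for real $d\le2$,
\[
|z-d|^2=d^2+(1-d/4)|z|^2\ge d^2+|z|^2/2 .
\]
Taking $d=\xi_j-s$ gives $|P(s+z)|\ge|P(s)|$, with no loss in $n$. Taking $d=\tau-s$ gives $|s+z-\tau|\ge c(|\tau-s|+|z|)$. On each half of the circle, $|z|$ is comparable to the arc length from $0$. By \eqref{Phi},
\[
|\Lambda f_s|\le\frac{C_\eta}{|P(s)|}\int_0^\infty\frac{dy}{\sqrt y\,(|\tau-s|+y)}\le\frac{C_\eta}{|P(s)|\,|\tau-s|^{1/2}} .
\]

\emph{Absorption.} Let $\psi=|w|/|P|$. It belongs to $L^1(I)$, because $w$ is H\"older continuous and vanishes at the simple zeros of $P$. For $s\in I$ we use $\theta\le|w|$. For $s<\tau_0-5\eps$ we use $\theta\le1$ and $|P(s)|\ge(4\eps)^n$. This gives
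\[
\psi(\tau)\le C_\eta(4\eps)^{-n}+C_\eta\int_I\frac{\psi(s)}{|\tau-s|^{1/2}}\,ds .
\]
Integrating over $I$,
\[
\|\psi\|_{L^1(I)}\le C_\eta(4\eps)^{-n}+C_\eta\sqrt\eps\,\|\psi\|_{L^1(I)} .
\]
Choose $\eps$ so that $C_\eta\sqrt\eps\le1/2$. Since $|P|\le(2\eps)^n$ on $J$, the claim follows.
\end{proof}

\subsection{Counting blow-ups. Proof of Theorem \ref{thm:iso} and Theorem \ref{thm:t}-(3)}
Let $Z=\{\tau>0:M(\tau)=1\}$. If $t$ is a blow-up time, then $M(\tau(t))\ge1$. By the maximality of $\tau(t)$, there are points arbitrarily close on its right where $M<1$. Hence $\tau(t)\in Z$. The map $t\mapsto\tau(t)$ is strictly increasing and $\tau(t)\ge t/\kappa$. It therefore suffices to count points of $Z$.

\begin{proof}[Proof of Theorem \ref{thm:iso}]
The set of accumulation points of $Z$ is closed in $(0,\infty)$. It is also open, since Proposition \ref{prop:jensen} with $n\to\infty$ shows that $M\equiv1$ near any such point. So either it is empty or $M\equiv1$. In the second case $T^*=0$ and there is nothing to prove. In the first case $Z$ is locally finite in $(0,\infty)$, which proves the first assertion.

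Near a time that is not a blow-up time, $\theta>0$ and $t(\cdot)$ is a $C^1$ diffeomorphism. This change of time turns \eqref{eq} into \eqref{nnlif}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:t}-(3)]
Let $\eta=\min(1,t_0/(2\kappa))$, and take $\eps$ from Proposition \ref{prop:jensen}. We claim that
\begin{equation}\label{lower}
\int_s^{s+2\eps}|M-1|\,d\tau\ge c_\eta\qquad\text{for all }s\ge\eta\text{ and all }\rho\in\mathcal P .
\end{equation}
Otherwise there are solutions $q_n$ and times $s_n\ge\eta$ along which this integral tends to zero. Put $h_n(z)=\int K(x,z)q_n(x,s_n)\,dx$. By \eqref{volt}, \eqref{Phi} and $\theta_n\le|M_n-1|$, we get $h_n\to1$ in $L^1(0,2\eps)$. The $h_n$ are holomorphic and locally uniformly bounded in $\operatorname{Re}z>0$. By Montel's theorem and the identity theorem, $h_n(z)\to1$ for every $z>0$. But $b<L$, so Lemma \ref{lem:K} gives $\sup_xK(x,z)<1$ for large $z$. This contradiction proves \eqref{lower}.

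By \eqref{lower} and Proposition \ref{prop:jensen}, each interval $J$ with $\tau_0\ge2\eta$ contains a bounded number of points of $Z$. For $t\ge t_0$, the interval $[\tau(t),\tau(t+1)]$ lies in $[2\eta,\infty)$ and has length at most $C$ by \eqref{linear}. It is covered by a bounded number of intervals $J$.
\end{proof}

\begin{remark}\label{rmk:zero}
Take a compactly supported density satisfying \cite[Assumption 1]{DZ} and equal to $x/a+x^{3/2}\sin(\log x)$ near $0$. Then $\p_xq$ is bounded up to $\tau=0$ \cite[Section 3.2]{DZ}, so $\Phi=-\int K\p_x(\beta q)\,dx=O(z^{-1/2})$ for small $z$ and $s$. Now \eqref{volt} with $\tau_1=0$ gives
\[
M(\tau)=1+\tau^{1/4}\operatorname{Im}(\lambda\tau^{i/2})+O(\tau^{1/2}),
\]
where $\lambda$ is a non-zero multiple of the value of Euler's Gamma function at $7/4+i/2$. So $M-1$ changes sign infinitely often as $\tau\downarrow0$, and blow-up times accumulate at $t=0$.
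\end{remark}

\section{Strongly excitatory case: finite lifespan versus eternal blow-up}\label{sec:5}

\subsection{Tail estimate}
\begin{lemma}\label{lem:tail}
Let $b>0$, $T>0$ and $\nu=be^{-T}/(2a)$. If $t(\tau)\le T$ and $R\ge0$, then
\[
\int_R^\infty q(x,\tau)\,dx\le C_T\int\min\big(1,e^{\nu(y-R)}\big)\rho(dy).
\]
If $b+\kappa\ell=0$, then $C_T$ is independent of $\kappa\in(0,1]$.
\end{lemma}
\begin{proof}
With $z=\tau-s$ we have
\[
X(y,s)\le y-2a\nu z+|b+\kappa\ell|T/\kappa,\qquad \sigma^2(s)\le2az .
\]
The exponential Chebyshev inequality gives
\[
\int_R^\infty\Gamma(x,\tau;y,s)\,dx\le C_T\min\big(1,e^{\nu(y-R)-a\nu^2z}\big).
\]
Insert this in \eqref{rep} with $\tau_1=0$ and drop the negative term. Since $\int_s^{s+1}M\le C$, the reset contributes at most $C_Te^{-\nu R}$, which is bounded by the stated right-hand side. When $\kappa\ell=-b$, the bound on $\int_s^{s+1}M$ from \eqref{exp} is uniform in $\kappa\le1$, and so is $C_T$.
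\end{proof}

\subsection{The case $b>V_F-V_R$. Proof of Theorem \ref{thm:super}-(1)}
An eternal blow-up clearly gives $T^*<+\infty$. Conversely, suppose $\int_0^\infty\theta<+\infty$. Fix $z\ge1$ and use \eqref{volt} with $\tau_1=\tau-z$. By \eqref{Phi}, H\"older's inequality and $\theta\le1$, the last term is at most $C_z(\int_{\tau-z}^\tau\theta)^{1/3}$ for large $\tau$, and this tends to zero. By \eqref{K1} and \eqref{K2},
\[
\limsup_{\tau\to\infty}|M(\tau)-b/L|\le Ce^{-cz}+C\sup_{\tau>0}\int_{bz/2}^\infty q(x,\tau)\,dx .
\]
By Lemma \ref{lem:tail}, the right-hand side tends to zero as $z\to\infty$. Thus $M\to b/L>1$ and the blow-up is eternal. The set $Z$ is then bounded and locally finite in $(0,\infty)$. So $[t_0,T^*)$ contains finitely many blow-up times.

The set of such data contains the steady state of \cite[Proposition 4.1]{DZ}. To see that it is open, let $\rho$ belong to it and let $\rho_n\to\rho$. Choose $\tau_1>0$ with $M>1$ on $[\tau_1,\infty)$, and then $R$ and $\lambda$ with
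\[
L/b<\lambda<\int_0^Rq(x,\tau_1)\,dx .
\]
By \eqref{K2} there is $z_0$ such that $\lambda K(x,z)>1$ for $x\le R$ and $z\ge z_0$. By Theorem \ref{thm:tau}, for large $n$ we have $M_n>1$ on $[\tau_1,\tau_1+z_0]$ and $\int_0^Rq_n(x,\tau_1)\,dx>\lambda$. Suppose $\tau_2$ is the first later time with $M_n(\tau_2)=1$. Then $\theta_n=0$ on $[\tau_1,\tau_2]$, and \eqref{volt} gives $M_n(\tau_2)>1$, a contradiction. So $\rho_n$ has an eternal blow-up. \qed

\subsection{The case $b=V_F-V_R$. Proof of Theorem \ref{thm:super}-(2) and (3)}
\begin{proof}[Proof of (2)]
Suppose $T^*<+\infty$. In this proof $C$ may depend on $T^*$. For $\mu_0>0$ let $\mu(\tau)=\mu_0e^{t(\tau)}$ and $Y=\int(1-e^{-\mu x})q\,dx$. The time dependence of $\mu$ cancels the leak in \eqref{weak}, and we get
\[
Y'=\alpha Y-\alpha+(1-e^{-\mu L})M,\qquad \alpha=a\mu^2+L\mu(1-\theta)-\ell\mu' .
\]
Since $M\ge1-\theta$ and $1-e^{-\mu L}\ge L\mu-L^2\mu^2/2$,
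\[
Y'\ge\alpha Y-Lm_\infty\mu^2+\ell\mu' .
\]
Let $A(\tau)=\int_0^\tau\alpha$. Because $\theta$ is integrable, $A(\tau)\ge L\int_0^\tau\mu-C\mu_0$, which tends to infinity. Multiply the inequality by $e^{-A}$ and integrate. Using $\mu\le\mu_0e^{T^*}$ and $0\le Y\le1$, we obtain
\[
\frac{Y(0)}{\mu_0}\le m_\infty e^{T^*}\int_0^\infty L\mu e^{-A}d\tau-\ell\int_0^\infty\big(e^{t(\tau)}\big)'e^{-A}d\tau .
\]
The first integral is at most $e^{C\mu_0}$. As $\mu_0\downarrow0$, the second tends to $e^{T^*}-1$ by dominated convergence, and $Y(0)/\mu_0$ increases to $m_0$. Hence $m_0\le m_\infty e^{T^*}-\ell(e^{T^*}-1)$, which is \eqref{crit}. The remaining assertions follow from it, since measures with infinite mean are dense in $\mathcal P$.
\end{proof}

\begin{proof}[Proof of (3)]
Fix $a$ and $b=L$. Fix $\rho$ with finite second moment and with $\rho([R,\infty))\ge cR^{-3}$ for $R\ge1$. Let $\kappa\le1$ be small and take $\ell=-L/\kappa$, so that $\beta(x)=-\kappa x$. In the original parameters, $a_0$ is large and $b_0=V_F+La_0/a_1$. Here constants may depend on $\rho$ but not on $\kappa$.

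As long as $t(s)\le1$, Lemma \ref{lem:tail} gives $\int x^2q(x,s)\,dx\le C$. Then \eqref{K4} gives $\int_0^\infty|\Phi(z,s)|\,dz\le C\kappa$. By \eqref{volt} with $\tau_1=0$,
\[
\theta(\tau)\le\int(1-K(x,\tau))_+\,\rho(dx)+\int_0^\tau\theta(s)|\Phi(\tau-s,s)|\,ds .
\]
Integrating and using \eqref{K4} again,
\[
\int_0^\tau\theta\le C+C\kappa\int_0^\tau\theta\qquad\text{whenever }t(\tau)\le1 .
\]
For small $\kappa$ this yields $t(\tau)\le2C\kappa<1$. By continuity $t(\tau)$ never reaches $1$, so $T^*<1$.

Suppose that $M\ge1$ on $[\tau_1,\infty)$ for some $\tau_1>0$. By \eqref{volt}, \eqref{K1} and \eqref{K3}, for $z\ge1$,
\[
1\le M(\tau_1+z)\le1+Ce^{-cz}-\int_{2Lz}^\infty q(x,\tau_1)\,dx .
\]
So $q(\cdot,\tau_1)$ has an exponentially small tail. On the other hand, integrate \eqref{rep}, started from time $0$, over $x>R$. The source term contributes a non-negative amount, because $X(L,s)>X(0,s)$ and the variances agree. Therefore, for $R\ge1$,
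\[
\int_R^\infty q(x,\tau_1)\,dx\ge\frac12\rho\{y:X(y,0)\ge R\}\ge c_{\tau_1}R^{-3}.
\]
This is a contradiction, so there is no eternal blow-up.
\end{proof}

\section{Discussion}\label{sec:6}

Together with the example of \cite{DZ}, Theorem \ref{thm:t} shows that all solutions are global if and only if $b<V_F-V_R$, whatever the other parameters. By Theorem \ref{thm:super}, the data with global solutions are dense if and only if $b\le V_F-V_R$.

Three questions are left open. First, Theorem \ref{thm:t} bounds the number of blow-ups linearly in time, but we have not shown that this growth is attained. A periodic solution with blow-ups, like those found in \cite{ST} for a different model, would show it. Second, the constant $n_0$ is not explicit, because \eqref{lower} is obtained by compactness. Third, for $b>V_F-V_R$ we have identified the only way in which a solution can end, but not the exact set of data for which it does. In particular, we do not know whether every solution has an eternal blow-up when $b$ is large.

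\begin{appendices}
\section{Proof of Lemma \ref{lem:K}}\label{app}
If $b\le0$ and $y\ge0$, then $0\le k(y,z)\le\frac{y-bz}zG(y-bz,z)$. For $z\ge1$, the sum of this bound over $y\in x+L\mathbb N_0$ is at most $Cz^{-1/2}$.

Let $b>0$ and $z\ge1$. We have $k(y,z)=(b-2a\p_y)G(y-bz,z)$. The $L$-periodic heat kernel converges exponentially to $1/L$, together with its derivatives. Hence, uniformly in $x$,
\[
\sum_{j\in\mathbb Z}k(x+jL,z)=\frac bL+O(e^{-cz}),\qquad\sum_{j\in\mathbb Z}k_y(x+jL,z)=O(e^{-cz}).
\]
The sum of $|k|+|k_y|$ over all $y\in x+L\mathbb Z$ is at most $C$. Over those $y$ with $|y-bz|\ge bz/2$, which we call far, it is at most $Ce^{-cz}$.

The terms with $j<0$ are non-negative unless $y<0$, in which case $y$ is far. This gives \eqref{K1}. If $x\le bz/2$, all terms with $j<0$ are far, which gives \eqref{K2}. If $x\ge2bz$, all terms with $j\ge0$ are far, which gives \eqref{K3}.

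Finally, for $0<z\le1$ and $y>0$ we have $|k_y|\le Cz^{-3/2}e^{-y^2/(8az)}$. Hence
\[
\int_0^1|k_y(y,z)|\,dz\le Cy^{-1}e^{-y^2/(16a)},\qquad\int_0^1|K_x(x,z)|\,dz\le C(1+1/x).
\]
To obtain \eqref{K4}, use $K\ge0$ throughout, this bound for $z\le1$, \eqref{K1} for $1\le z\le2x/b$, and \eqref{K2} for larger $z$. \qed
\end{appendices}

\end{document}
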